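\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Div}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\bo}{\partial M}
\newcommand{\Mint}{M^{\mathrm{int}}}

\title[S-injectivity for analytic regular metrics]{An elementary proof of
s-injectivity on a class of non-simple analytic Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Stefanov--Uhlmann theorem on s-injectivity of the
geodesic X-ray transform $I_\Gamma$ of tensor fields for analytic regular metrics.
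As in their work, the data are incomplete, the boundary need not be convex, and the
manifold may have conjugate points. We continue the solution of the transport
equation to complex values of one angle, take a residue, and iterate Cauchy's
inequality. No stationary phase, pseudo-differential calculus or boundary
regularity theory is used.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Let $M$ be a compact manifold of dimension $n\ge2$ with smooth boundary, contained
in the interior $\Mint_1$ of a real analytic manifold $M_1$ with a Riemannian
metric $g$. Tensor fields on $M$ are extended by zero to $M_1$. The X-ray transform
of a symmetric 2-tensor field $f$ assigns to a unit speed geodesic segment $\gamma$
the number
\[
If(\gamma)=\int\langle f(\gamma(t)),\dot\gamma^2(t)\rangle\,\d t,
\qquad \langle f,\theta^2\rangle=f_{ij}\theta^i\theta^j .
\]
Its restriction to a set $\Gamma$ of geodesics is denoted by $I_\Gamma$. Our aim is
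to give an elementary proof of the theorem of Stefanov and Uhlmann
\cite[Theorem~1]{SU} that describes the kernel of $I_\Gamma$ when $g$ is analytic.

The question comes from linearizing the boundary and lens rigidity problems, see
\cite{Sh,SU-rig}. Diffeomorphisms fixing the boundary give rise to the
\emph{potential} fields $(dv)_{ij}=\frac12(\nabla_iv_j+\nabla_jv_i)$,
$v\in H^1_0(M)$, which integrate to zero along geodesics with endpoints outside $M$.
One calls $I_\Gamma$ \emph{s-injective} if its kernel in $L^2(M)$ contains nothing
else.

Analytic microlocal methods were applied to Radon transforms by Boman and Quinto
\cite{BQ}. S-injectivity for simple analytic metrics was proved in \cite{SU-rig} by
treating $I^*I$ as an analytic pseudo-differential operator; see \cite{GGJ} for an
extension to hyperbolic trapping. For incomplete data, \cite{SU} uses instead
Sj\"ostrand's complex stationary phase method \cite{Sj}, and so do \cite{FSU,KS}.
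The closest later work is that of Mazzucchelli, Salo and Tzou \cite{MST} on scalar
double fibration transforms, extended to invertible matrix weights in \cite{CJR} and
surveyed in \cite{JR}. It replaces the special cut-offs of \cite{SU} by Gaussians,
but still relies on analytic stationary phase and on FBI transforms with general
phases.

We recall the hypotheses of \cite{SU}. Geodesic segments $t\mapsto\exp_x(t\eta)$,
$0\le t\le1$, in $\Mint_1$ are given the topology of the parameters $(x,\eta)$.
They may have self-intersections.

\begin{definition}
A geodesic segment is \textbf{simple} if it has no conjugate points and both its
endpoints lie in $\Mint_1\setminus M$. An open set $\Gamma$ of simple geodesics is
\textbf{complete} if each $(x,\xi)\in T^*M$ is conormal to some $\gamma\in\Gamma$
passing through $x$. The metric is \textbf{regular} if a complete set exists.
\end{definition}

\noindent\textbf{Topological Condition:} Each path in $M$ with endpoints on $\bo$
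is homotopic to a finite concatenation of paths in $\bo$ and geodesic segments
$\gamma_j$. Here $\gamma_j$ is the part lying in $M$ of some
$\tilde\gamma_j\in\Gamma$, and it meets $\bo$ only at its two ends, transversally.

\begin{theorem}[{\cite[Theorem~1]{SU}}]\label{thm}
Let $g$ be analytic on $M_1$ and regular, let $\Gamma$ be a complete set of
geodesics, and assume the Topological Condition. If $f\in L^2(M)$ and
$I_\Gamma f=0$, then $f=dv$ for some $v\in H^1_0(M)$.
\end{theorem}

The proof keeps the plan of \cite{SU}: show that $f$ is analytic modulo potential
fields, then continue a potential from the boundary. In the first step we use only
Stokes' theorem and Cauchy's inequality, together with the classical
characterization of analyticity by Gaussians (Section~\ref{sec_fbi}). They replace
the stationary phase expansion, the sequences of cut-offs, and the matrix parametrix
in the complex domain of \cite{SU}. In the second step we fix the gauge in small
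balls of $M_1$, so that boundary points are treated as interior ones. This removes
the need for a parametrix of $I^*I$, for the recovery of the jet of $f$ at $\bo$,
and for analytic regularity of elliptic boundary value problems.

Several of the ideas are borrowed. A complex direction in the transport equation,
with the X-ray transform appearing as the jump across real directions, is the basis
of Novikov's inversion formula in the plane \cite{Nov}. Localization by Gaussians is
as in \cite{MST}. The iteration over a scale of complex balls is Ovsyannikov's
method \cite{O}; compare also the proof of \cite[Theorem~8.6.1]{H}.
Lemma~\ref{lemma_ext} is an inhomogeneous version of Nomizu's extension of Killing
fields \cite{Nom}. The Topological Condition is used exactly as in \cite{SU}.

The stability estimate \cite[Theorem~2]{SU}, which combined with
Theorem~\ref{thm} gives generic s-injectivity, is a separate result about $C^k$
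metrics and is not reproved here. Functions and 1-forms are treated in
Section~\ref{sec_f}.

\section{Preliminaries}

We identify vectors and covectors by means of $g$. The symmetrized tensor product is
denoted by $\odot$, the Riemannian volume by $\d V$, and the divergence of $f$ by
$(\delta f)_i=\nabla^jf_{ij}$. The pairing $\langle\cdot,\cdot\rangle$ is complex
bilinear.

The geodesic flow preserves the Liouville measure. Hence for $f\in L^2$ the integral
$If(\gamma)$ exists for almost every $\gamma$, and $I_\Gamma f=0$ is understood
almost everywhere. For the same reason the identity
\begin{equation}\label{ftc}
\int_{t_1}^{t_2}\langle dv(\gamma),\dot\gamma^2\rangle\,\d t
=\langle v(\gamma),\dot\gamma\rangle\Big|_{t_1}^{t_2}
\end{equation}
extends by approximation from smooth $v$ to $v\in H^1_{\rm loc}$, for almost every
$\gamma$.

\subsection{A criterion for analyticity}\label{sec_fbi}
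Let $f$ be an $L^2$ function or tensor field near $0\in\R^n$. We call $f$
\emph{microlocally analytic} at $(0,\xi^0)$ if, for a smooth cut-off $\chi$ equal to
$1$ near $0$,
\begin{equation}\label{fbi}
\Big|\int e^{\i\lambda\xi\cdot x-\lambda|x-z|^2}\chi(x)f(x)\,\d x\Big|
\le Ce^{-\lambda/C},\qquad\lambda\ge1,
\end{equation}
uniformly for real $(z,\xi)$ near $(0,\xi^0)$. The choice of $\chi$ does not matter,
because of the Gaussian factor. We use the classical criterion of Bros and
Iagolnitzer, see \cite[Section~V.2]{BCH} or \cite[Section~6]{Sj}: \emph{if $f$ is
microlocally analytic at $(0,\xi^0)$ for every unit $\xi^0$, then $f$ is analytic
near $0$.}

\subsection{The equation $dv=h$ in a ball}

\begin{lemma}\label{lemma_gauge}
If $B$ is a small enough coordinate ball about a point of $\Mint_1$ and
$f\in L^2(B)$, then $\delta(f-dw)=0$ in $B$ for some $w\in H^1_0(B)$.
\end{lemma}

\begin{proof}
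For $w\in H_0^1(B)$, integration by parts gives
\[
2\|dw\|^2=\|\nabla w\|^2+\|\Div w\|^2-(\operatorname{Ric}w,w).
\]
If $B$ is small, Poincar\'e's inequality yields $\|w\|_{H^1}\le C\|dw\|$. So
$dH^1_0(B)$ is closed in $L^2(B)$, and we let $dw$ be the orthogonal projection of
$f$ onto it.
\end{proof}

\begin{lemma}\label{lemma_ext}
Let $g$ and $h$ be analytic in a coordinate ball $B$. Then each $H^1_{\rm loc}$
solution of $dv=h$ on a non-empty connected open set $O\subset B$ has a unique
extension to a solution on $B$.
\end{lemma}

\begin{proof}
Set $e_{jk}=\frac12(\partial_jv_k+\partial_kv_j)=h_{jk}+\Gamma^l_{jk}v_l$. Since
$\partial_i\partial_jv_k=\partial_ie_{jk}+\partial_je_{ik}-\partial_ke_{ij}$, the
vector $Y=(v,\partial v)$ solves a linear system
\begin{equation}\label{prol}
\partial_iY=A_i(x)Y+b_i(x),\qquad i=1,\dots,n,
\end{equation}
whose coefficients are analytic in $B$. By bootstrapping, $Y$ is smooth. Fix
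$x_1\in O$ and solve \eqref{prol} as a linear ODE along the rays from $x_1$, with
initial value $Y(x_1)$. The result is analytic in $B$ and equals $Y$ near $x_1$. As
$x_1$ is arbitrary, every solution $v$ is analytic, which gives uniqueness. The
first component $\tilde v$ of the result equals $v$ near $x_1$. By analytic
continuation, $\tilde v=v$ in $O$ and $d\tilde v=h$ in $B$.
\end{proof}

\section{Analytic regularity and s-injectivity}

In this section $g$ is analytic. Fix $x_0\in\Mint_1$, analytic coordinates with
$x_0=0$ and $g_{ij}(0)=\delta_{ij}$, and a unit covector $\xi^0$ at $0$. Given
$f\in L^2(M_1)$, call a unit vector $\theta$ at $0$ \emph{admissible} if there is a
geodesic $\gamma:[l_-,l_+]\to\Mint_1$ without conjugate points, with $l_-<0<l_+$,
$\gamma(0)=0$ and $\dot\gamma(0)=\theta$, such that $f$ vanishes near the endpoints
of $\gamma$ and $If=0$ for almost all geodesics near $\gamma$. This is an open
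condition on $\theta$.

\begin{proposition}\label{prop}
If $\delta f=0$ near $0$ and some $\theta\perp\xi^0$ is admissible, then $f$ is
microlocally analytic at $(0,\xi^0)$.
\end{proposition}

The Euclidean case suggests the argument. Let $X_p=\theta\cos p+\xi^0\sin p$. The
Fourier transform of the transport equation $X_pu_p=\langle f,X_p^2\rangle$,
evaluated at $\lambda\xi^0$, is
$\i\lambda\hat u_p=\langle\hat f,X_p^2\rangle/\sin p$. If $\hat u_p$ is holomorphic
in $p$, then the residue $\langle\hat f,\theta^2\rangle$ must vanish. The next lemma
constructs a suitable $u_p$ in general.

\subsection{The transport equation for complex angles}
Let $B_s=\{x\in\CC^n;\ |x|<s\}$. On $\CC^n$, we write $\partial_j$ and
$\bar\partial_j$ for the holomorphic and antiholomorphic derivatives, and
$\Div X=(\det g)^{-1/2}\partial_j\big((\det g)^{1/2}X^j\big)$.

\begin{lemma}\label{lemma_u}
Let $\theta\perp\xi^0$ be admissible. There exist $\eps,r,\kappa\in(0,1)$, a vector
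field $X_p(x)$ holomorphic near $\bar B_\eps\times\{|p|\le r\}$ with
$X_p(0)=\theta\cos p+\xi^0\sin p$, and linear functionals $u_p$, $|p|\le r$, on
$C_0^\infty(B_\eps)$, such that $u_p(\phi)$ is continuous in $p$ and
\begin{align}
|u_p(\phi)|&\le C\sup_W|\phi|,\label{u1}\\
\Big|u_p\big(\Div(\phi X_p)\big)+\int_{\R^n}\phi\,\langle f,X_p^2\rangle\,\d V\Big|
&\le C\sup_W|\bar\partial\phi|,\label{u2}\\
\Big|\oint_{|p|=r}u_p(\phi)\,\d p\Big|&\le C\sup_W|\bar\partial\phi|.\label{u3}
\end{align}
Here $W=\{x\in\CC^n;\ \xi^0\cdot\Im x\ge\kappa|\Im x|\}$, and $C$ is independent of
$p$ and $\phi$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the geodesic associated with $\theta$, and let $q=\gamma(l_-)$.
Since there are no conjugate points, $\exp_q$ is a local diffeomorphism along the
segment that it maps onto $\gamma$. We pull $g$ and $f$ back to a neighborhood of
that segment and work there, keeping our coordinates near $\gamma(0)$. Then $\gamma$
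is embedded, and $\exp_{q'}$ has an analytic inverse near $\gamma$ for $q'$ close to
$q$. Choose $l_-<t_-<0<t_+<l_+$ so that $f=0$ near
$\gamma([l_-,t_-]\cup[t_+,l_+])$.

\smallskip
\emph{Step 1: real $p$.} For small real $p$, set
\[
q_p=\exp_{x_0}\!\big(l_-(\theta\cos p+\xi^0\sin p)\big),\qquad
\rho(y,p)=|\exp_{q_p}^{-1}y|,\qquad X_p=\nabla\rho .
\]
These are analytic near $\gamma([t_-,t_+])\times\{0\}$. By the Gauss lemma, the
orbits of the flow $\Phi^t_p$ of $X_p$ are the unit speed geodesics issued from
$q_p$. In particular, $X_p(0)=\theta\cos p+\xi^0\sin p$. Put
$\varphi=\partial_p\rho$, so that $\nabla\varphi(0,0)=\xi^0$. Differentiating
$|\nabla\rho|^2=1$ once and twice in $p$, we get
\[
X_p\varphi=0,\qquad X_p\partial_p\varphi=-|\nabla\varphi|^2 .
\]
The first identity gives $\varphi(\Phi_p^{-t}y,p)=\varphi(y,p)$. Differentiate this
in $p$ at $p=0$, $y=\gamma(t)$, and use the second identity:
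\begin{equation}\label{sign}
\begin{split}
\xi^0\cdot\partial_p\Phi_p^{-t}(\gamma(t))\big|_{p=0}
&=\partial_p\varphi(\gamma(t),0)-\partial_p\varphi(\gamma(0),0)\\
&=-t\int_0^1|\nabla\varphi(\gamma(st),0)|^2\,\d s .
\end{split}
\end{equation}
The last integral is positive for all $t\in[t_-,t_+]$, since
$\nabla\varphi(0,0)\ne0$.

\smallskip
\emph{Step 2: complex $p$.} Define $J$ by $(\Phi_p^{-t})^*\d V=J(y,t,p)\,\d V$, and
consider the compact set
\[
S=\{(y,t);\ y=\Phi_0^t x,\ x\in\R^n,\ |x|\le3\eps,\ t_-\le t\le t_+\}.
\]
We take $\eps$, and then $r$, small enough. For $(y,t)\in S$, the quantities
$X_p(y)$, $J$ and $\Phi_p^{-t}y$ extend holomorphically to $|p|\le r$, the last one
with values in $\CC^n$ and with
\begin{equation}\label{close}
|\Phi_p^{-t}y-\Phi_0^{-t}y|<\eps .
\end{equation}
Also, $g$ and $X_p$ extend holomorphically to $B_{4\eps}$.

In the variables $(x,t,p)$, the function $\partial_p\Phi_p^{-t}y$ is analytic and
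vanishes at $t=0$. So it equals $-tZ$ with $Z$ continuous. By \eqref{sign},
$\xi^0\cdot Z>0$ when $x=0$ and $p=0$. Hence
$\xi^0\cdot\Re Z\ge\kappa|Z|$ on $S\times\{|p|\le r\}$ for some $\kappa>0$, if
$\eps$ and $r$ are small. Since the flow is real for real $p$,
\[
\Im\Phi_p^{-t}y=-t\int_0^{\Im p}\Re Z(y,t,\Re p+\i s)\,\d s .
\]
Therefore,
\begin{equation}\label{wedge}
\Phi_p^{-t}y\in W\qquad\text{if }(y,t)\in S,\quad |p|\le r,\quad t\Im p\le0 .
\end{equation}

\smallskip
\emph{Step 3: the functionals.} For $\phi\in C_0^\infty(B_\eps)$ and
$\pm\Im p\ge0$, set
\begin{equation}\label{def_u}
u_p^\pm(\phi)=\int_{t_\mp}^0\int\langle f(y),X_p^2(y)\rangle\,
\phi(\Phi_p^{-t}y)\,J(y,t,p)\,\d V(y)\,\d t .
\end{equation}
The factor $\phi(\Phi_p^{-t}y)J$ is extended by zero outside $S$, which keeps it
smooth by \eqref{close}. For real $p$, the substitution $y=\Phi_p^tx$ gives
\[
u_p^+(\phi)-u_p^-(\phi)=\int_{\R^n}\phi(x)\,If(\gamma_{q_p,x})\,\d V(x),
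\]
where $\gamma_{q_p,x}$ is the geodesic near $\gamma$ from $q_p$ through $x$. This is
zero for every real $p$. Indeed, replace $q_p$ by an arbitrary point $q'$ near $q$.
The right side then vanishes for almost every $q'$ by Fubini's theorem, while the
left side is continuous in $q'$ by \eqref{def_u}. Thus $u_p^+$ and $u_p^-$ together
define $u_p(\phi)$, continuous on $|p|\le r$.

Estimate \eqref{u1} follows from \eqref{wedge}. The equations
$\partial_t\Phi_p^{-t}y=-X_p(\Phi_p^{-t}y)$ and
$\partial_tJ=-(\Div X_p)(\Phi_p^{-t}y)J$ persist for complex $p$, and so
\[
\partial_t\big[\phi(\Phi_p^{-t}y)J\big]
=-\big[\Div(\phi X_p)+\overline{X_p}\cdot\bar\partial\phi\big](\Phi_p^{-t}y)\,J .
\]
Multiply by $\langle f(y),X_p^2(y)\rangle$ and integrate as in \eqref{def_u}. There
is no contribution from $t=t_\mp$, because $f=0$ near $\gamma(t_\mp)$. We obtain
\[
u_p\big(\Div(\phi X_p)+\overline{X_p}\cdot\bar\partial\phi\big)
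=-\int_{\R^n}\phi\,\langle f,X_p^2\rangle\,\d V,
\]
and \eqref{u2} follows from \eqref{u1}. Finally, $\phi$ is the only non-holomorphic
function through which \eqref{def_u} depends on $p$. By \eqref{wedge},
$|\partial_{\bar p}u_p^\pm(\phi)|\le C\sup_W|\bar\partial\phi|$ on the corresponding
half-disc. Apply Stokes' theorem on the two half-discs and add. The integrals over
the real diameter cancel, which gives \eqref{u3}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}
A quadratic form on $(\xi^0)^\perp$ that vanishes on a non-empty open cone is zero.
So there are admissible $\theta_1,\dots,\theta_N\perp\xi^0$, $N=n(n-1)/2$, whose
squares form a basis of the symmetric 2-tensors on $(\xi^0)^\perp$. If
$e_1,\dots,e_n$ are the coordinate vector fields, then the tensors $\theta_k^2$ and
$\xi^0\odot e_j$ form a basis of all symmetric 2-tensors at $0$. Let $X_{k,p}$,
$u_{k,p}$, $r_k$ be given by Lemma~\ref{lemma_u} for $\theta_k$. We may use the same
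$\eps$ and $\kappa$ for all $k$.

For real $z$, $\xi$ with $|z|\le\sigma/4$ and $|\xi-\xi^0|\le\sigma$, consider the
holomorphic functions of $x$
\[
\psi=\xi\cdot x+\i(x-z)^2,\qquad \ell_{k,p}=X_{k,p}\psi,\qquad
T_k=\frac1{2\pi\i}\oint_{|p|=r_k}\frac{X_{k,p}^2}{\ell_{k,p}}\,\d p .
\]
When $x=z=0$ and $\xi=\xi^0$, we have $\nabla\psi=\xi^0$, $\ell_{k,p}=\sin p$ and
$T_k=\theta_k^2$. Fix $0<\sigma<\min(\eps/2,\kappa/5)$ so small that $\delta f=0$ in
$B_\sigma\cap\R^n$ and that, uniformly in $x\in B_{2\sigma}$, $z$ and $\xi$,
\begin{itemize}
\item[(i)] $|\ell_{k,p}|\ge1/C$ for $|p|=r_k$;
\item[(ii)] the tensors $T_k$ and $\nabla\psi\odot e_j$ form a basis whose
determinant is bounded away from zero.
\end{itemize}
On $W\cap B_{2\sigma}$ we have
\[
\Im\psi-|x-z|^2=\xi\cdot\Im x-2|\Im x|^2\ge(\kappa-5\sigma)|\Im x|\ge0 .
\]
Let $E=\chi e^{\i\lambda\psi}$, where $\lambda\ge1$, $\chi\in C_0^\infty(B_\sigma)$,
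$0\le\chi\le1$, and $\chi=1$ on $B_{\sigma/2}$. Then $|E|\le1$ on $W$. Moreover,
\begin{equation}\label{eta}
|e^{\i\lambda\psi}|\le\eta:=e^{-\lambda\sigma^2/16}
\quad\text{at the points of $W$ where $\d\chi\neq0$.}
\end{equation}
Note that $\R^n\subset W$.

Write $F(b)=\int_{\R^n}E\langle f,b\rangle\,\d V$, and let $\|\cdot\|_s$ be the
supremum norm on $B_s$. For $\sigma\le s\le2\sigma$, set
\[
\mu(s)=\sup_{\|b\|_s\le1}|F(b)|,\qquad
\nu(s)=\max_k\sup_{|p|=r_k}\ \sup_{\|a\|_s\le1}|u_{k,p}(Ea)|,
\]
where $a$ is a holomorphic function and $b$ a holomorphic symmetric 2-tensor field
on $B_s$. Both $\mu$ and $\nu$ are non-increasing, and both are bounded uniformly in
$\lambda$, the latter by \eqref{u1}. We claim that $Q=\mu+\lambda\nu$ satisfies
\begin{equation}\label{rec}
Q(s+\tau)\le\frac{C_0}{\lambda\tau}\,Q(s)+C_0\lambda\eta,
\qquad\sigma\le s<s+\tau\le2\sigma .
\end{equation}
Here and below, constants are independent of $\lambda$, $s$, $\tau$, $z$, $\xi$.

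Let $\|a\|_{s+\tau}\le1$. Cauchy's inequality gives $\|\partial_ja\|_s\le1/\tau$.
Fix $k$, omit it from the notation, and let $|p|=r$. Apply \eqref{u2} to
$\phi=Ea/\ell_p$. By \eqref{u1} and \eqref{eta}, the terms in which $\chi$ is
differentiated are $O(\eta)$. Hence
\begin{equation}\label{key}
\begin{split}
\i\lambda\,u_p(Ea)+F\big(aX_p^2/\ell_p\big)
&=-u_p\big(E\Div(aX_p/\ell_p)\big)+O(\eta)\\
&=O\big(\nu(s)/\tau+\eta\big).
\end{split}
\end{equation}
We use this in two ways. First, it shows directly that
\begin{equation}\label{nu}
\lambda\nu(s+\tau)\le C\big(\mu(s+\tau)+\nu(s)/\tau+\eta\big).
\end{equation}
Second, we integrate it over $|p|=r$. By \eqref{u3} and \eqref{eta}, the first term
contributes $O(\lambda\eta)$, so
\begin{equation}\label{mu1}
|F(aT_k)|\le C\big(\nu(s)/\tau+\lambda\eta\big).
\end{equation}
Next, $\delta f=0$ gives $\int\langle f,d(Eae_j)\rangle\,\d V=0$, that is,
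\begin{equation}\label{mu2}
\i\lambda F(a\nabla\psi\odot e_j)=-F\big(d(ae_j)\big)+O(\eta)
=O\big(\mu(s)/\tau+\eta\big).
\end{equation}
By (ii), each $b$ with $\|b\|_{s+\tau}\le1$ is a combination of the $T_k$ and the
$\nabla\psi\odot e_j$ with holomorphic coefficients bounded by $C$ on $B_{s+\tau}$.
So \eqref{mu1} and \eqref{mu2} yield
\[
\mu(s+\tau)\le\frac{C}{\lambda\tau}\,Q(s)+C\lambda\eta .
\]
Together with \eqref{nu}, this proves \eqref{rec}.

Now take $\tau=2C_0/\lambda$ and apply \eqref{rec} $m=\lfloor\sigma\lambda/(2C_0)\rfloor$
times, starting from $Q(\sigma)\le C\lambda$. We get
\[
\mu(2\sigma)\le Q(\sigma+m\tau)\le C\lambda2^{-m}+2C_0\lambda\eta
\le C'e^{-\lambda/C'} .
\]
For $b=(\det g)^{-1/2}e_i\odot e_j$, this is \eqref{fbi} for the component
$f_{ij}$. \qed

\subsection{Continuation of potentials}

\begin{lemma}\label{lemma_loc}
Let $\Gamma$ be complete, $f\in L^2(M)$, and $I_\Gamma f=0$. Then every $x_0\in M$,
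including $x_0\in\bo$, is the center of a coordinate ball $B\subset\Mint_1$ in which
$f=h+dw$, with $h$ analytic and $w\in H^1(B)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma_gauge}, $f=h+dw$ with $\delta h=0$ in a ball about $x_0$. Given
a unit $\xi^0$, choose $\gamma\in\Gamma$ through $x_0$ normal to $\xi^0$. Let $\chi$
be a smooth cut-off supported in the ball, equal to $1$ near $x_0$ and to $0$ near
the endpoints of $\gamma$. By \eqref{ftc}, the direction of $\gamma$ at $x_0$ is
admissible for $f-d(\chi w)$, and this field equals $h$ near $x_0$. By
Proposition~\ref{prop}, $h$ is microlocally analytic at $(x_0,\xi^0)$. Since $\xi^0$
is arbitrary, $h$ is analytic in a smaller ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
By a \emph{potential} we mean an $H^1_{\rm loc}$ solution of $dv=f$ on an open
subset of $\Mint_1$. Let $B$ be as in Lemma~\ref{lemma_loc}. By
Lemma~\ref{lemma_ext} applied to $v-w$, a potential on a connected open subset of
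$B$ extends uniquely to $B$. So the germs of potentials at points of $M$ form a
covering space of $M$. Each germ can therefore be continued along any path in $M$,
and homotopic paths give the same result.

If $B$ is centered on $\bo$, shrink it so that $B\setminus M$ is connected. Zero is
a potential on $B\setminus M$, and it extends to $B$. Thus at each point of $\bo$
there is exactly one germ of a potential that vanishes outside $M$. We call it the
\emph{boundary germ}. Continuation along a path in $\bo$ takes boundary germs to
boundary germs.

We show that the same holds along each segment $\gamma_j$ in the Topological
Condition. Let $\tilde\gamma_j(t)\in M$ exactly for $t_1\le t\le t_2$. Continue the
boundary germ at $\tilde\gamma_j(t_1)$ along $\gamma_j$, and call the continuation
$v$. For a small $\eps>0$, it is defined along
$\tilde\gamma_j([t_1-\eps,t_2+\eps])$ and vanishes near the initial point. Geodesics
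close to $\tilde\gamma_j$ belong to $\Gamma$ and do not meet $M$ outside this time
interval. Apply \eqref{ftc} on finitely many subintervals along which $v$ is single
valued, and add. Since $I_\Gamma f=0$, we get $\langle v(x),\theta\rangle=0$ for
almost all unit $(x,\theta)$ near
$(\tilde\gamma_j,\dot{\tilde\gamma}_j)(t_2+\eps)$. So $v=0$ near
$\tilde\gamma_j(t_2+\eps)$. This point lies in $B\setminus M$, where $B$ is the ball
about $\tilde\gamma_j(t_2)$. By uniqueness of the extension to $B$, the germ of $v$
at $\tilde\gamma_j(t_2)$ is the boundary germ.

By the Topological Condition, continuation along any path between boundary points
now preserves boundary germs. Any $x\in M$ can be joined to $\bo$ in $M$, for
example along a geodesic of $\Gamma$. Continuing the boundary germ to $x$ gives a
germ that depends neither on the path nor on its starting point. These germs,
together with zero outside $M$, define $v\in H^1(M_1)$ supported in $M$ with $dv=f$.
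Hence $v\in H^1_0(M)$.
\end{proof}

\section{Functions and 1-forms}\label{sec_f}

The proof also gives the versions of Theorem~\ref{thm} for tensors of order $1$ and
$0$ stated in \cite{SU}. In Lemma~\ref{lemma_u} and in the definition of $T_k$,
replace $X_p^2$ by $X_p$ or by $1$, respectively.

For 1-forms, let the $\theta_k$ be a basis of $(\xi^0)^\perp$ and use $\nabla\psi$
in place of the tensors $\nabla\psi\odot e_j$. Lemma~\ref{lemma_gauge} follows from
Poincar\'e's inequality alone, and the equation $dv=h$ already has the form
\eqref{prol}. The rest is unchanged.

For functions, one direction $\theta_1$ is enough, and \eqref{mu2} and the gauge are
not needed. If $I_\Gamma f=0$, then the extension of $f$ by zero is analytic near
$M$. Since every component of $M$ meets $\bo$, it follows that $f=0$. The
Topological Condition is not used in this case.

\end{document}
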